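\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Oriented cycles and chromatic number of strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be an oriented cycle on $n$ vertices. Cohen, Havet, Lochet and Nisse (JGT, 2018) conjectured that strongly connected digraphs with no subdivision of $C$ have bounded chromatic number. For cycles with two blocks, Addario-Berry, Havet and Thomass\'e (JCT-B, 2007) had asked whether the bound is $n-1$. We prove that the chromatic number is less than $100n\log_2 n$ for every $C$, which establishes the conjecture with a bound that is optimal up to a logarithmic factor. For almost all oriented cycles, and for all antidirected cycles, we prove a bound of the optimal order $O(n)$. The fractional chromatic number is at most $54n$ for every $C$.\\

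\noindent {\it AMS classification:} 05C15, 05C20, 05C38\\[1mm]
\noindent {\it Keywords:} Chromatic number; Strongly connected digraphs; Oriented cycles; Subdivisions
\end{abstract}

\section{Introduction}
Digraphs in this paper are finite and have no loops or parallel arcs; opposite arcs may occur. The chromatic number $\chi(D)$ and the fractional chromatic number $\chi_f(D)$ of a digraph $D$ are those of its underlying graph. An \emph{oriented path} or \emph{oriented cycle} is an orientation of a path or cycle, and its \emph{blocks} are its maximal directed subpaths. It is \emph{antidirected} if all its blocks have length one. A \emph{subdivision} of a digraph arises by replacing arcs with internally disjoint directed paths. All logarithms have base $2$.

Gallai \cite{Gallai} and Roy \cite{Roy} showed that a digraph with no directed path on $k+1$ vertices is $k$-colourable. Burr \cite{Burr} conjectured that chromatic number $2k-2$ forces every oriented tree on $k$ vertices. Bessy, Gon\c{c}alves and Reinald \cite{BGR} proved that $O(k^{3/2})$ suffices, and Fan, Lu and Chen \cite{FLC} lowered this to $O(k\log k)$.

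For cycles, a further hypothesis is needed. Cohen, Havet, Lochet and Nisse \cite{Cohen} constructed, for each oriented cycle, digraphs of arbitrarily large chromatic number that contain no subdivision of it. The following theorem suggests that strong connectivity is the right hypothesis.

\begin{theorem}[Bondy \cite{Bondy}]\label{thm:bondy}
Every strongly connected digraph $D$ with at least two vertices has a directed cycle of length at least $\chi(D)$.
\end{theorem}

The next case is that of two blocks.

\begin{problem}[Addario-Berry, Havet and Thomass\'e \cite{AHT}]\label{prob}
Let $C$ be an oriented cycle with two blocks and $n\ge4$ vertices. Must every strongly connected digraph of chromatic number $n$ contain a subdivision of $C$?
\end{problem}

For arbitrary orientations, the following was proposed in \cite{Cohen}.

\begin{conjecture}[Cohen, Havet, Lochet and Nisse \cite{Cohen}]\label{conj}
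For each oriented cycle $C$, the strongly connected digraphs containing no subdivision of $C$ have bounded chromatic number.
\end{conjecture}

Its authors proved it for the antidirected cycle of length four, and for two blocks with a bound $O(n^4)$. Kim, Kim, Ma and Park \cite{Kim} improved the latter bound to $O(n^2)$. The conjecture has also been verified for cycles with block lengths $(k_1,1,k_3,1)$ by Al-Mniny and Zayat \cite{AZ}, and $(k,1,1,1,1,1)$ by Ayoub, Zayat and Al-Mniny \cite{AZA}.

Much more is known when the host has a directed Hamiltonian cycle. For such digraphs, Zheng, Lu, Wang and Chen \cite{Zheng} answered Problem~\ref{prob} affirmatively for all $n\ge6$, sharpening a result of \cite{Kim}. For all orientations there is the following linear bound, which we shall use.

\begin{theorem}[El Joubbeh \cite{ElJoubbeh}]\label{thm:ham}
Let $C$ be an oriented cycle on $n$ vertices. Every Hamiltonian digraph with chromatic number greater than $3n$ contains a subdivision of $C$.
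\end{theorem}

We remove the Hamiltonian hypothesis at the cost of a logarithmic factor.

\begin{theorem}\label{thm:main}
Let $C$ be an oriented cycle on $n$ vertices. Every strongly connected digraph $D$ with $\chi(D)\ge100n\log n$ contains a subdivision of $C$.
\end{theorem}

For most cycles there is no such loss.

\begin{theorem}\label{thm:linear}
There is an absolute constant $c$ with the following property. Let $C$ be an oriented cycle on $n$ vertices with $w\ge1$ consecutive blocks of length one. Every strongly connected digraph $D$ with
\[
\chi(D)\ge c\,n\Bigl(1+\frac{\log n}{w}\Bigr)
\]
contains a subdivision of $C$. In particular, chromatic number $3cn$ suffices for every antidirected cycle, and for a proportion $1-o(1)$ of the orientations of the $n$-cycle.
\end{theorem}

The fractional bound is linear for every orientation.

\begin{theorem}\label{thm:frac}
Let $C$ be an oriented cycle on $n$ vertices. Every strongly connected digraph $D$ with $\chi_f(D)>54n$ contains a subdivision of $C$.
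\end{theorem}

A strongly connected tournament on $n-1\ge3$ vertices has $\chi=\chi_f=n-1$ and is too small to contain a subdivision of $C$. So the two linear bounds have the correct order, and Theorem~\ref{thm:main} is within a factor $O(\log n)$ of the truth for every $C$. Already for two blocks it improves the quadratic bound of \cite{Kim}.

All three theorems are reduced to a statement about the following structure. A \emph{spider} in $D$ consists of a nonempty set $S$, with $D[S]$ strongly connected, and disjoint directed paths $Q_1,\ldots,Q_m$ in $D-S$, called \emph{legs}, such that
\begin{enumerate}[label=(S\arabic*),nosep]
\item the initial vertex of every leg has an in-neighbour in $S$;
\item $D$ has no arc from $Q_j$ to $Q_i$ when $i<j$;
\item $\chi(D[V(Q_i)])\le3n$ for every $i$.
\end{enumerate}
The \emph{vertex set} of the spider is $V=V(Q_1)\cup\cdots\cup V(Q_m)$; it does not include $S$.

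\begin{theorem}\label{thm:spider}
Let $C$ be an oriented cycle on $n$ vertices that is not directed. Let $V$ be the vertex set of a spider in a digraph $D$ containing no subdivision of $C$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\chi(D[V])\le4n+6n\lceil4\log n\rceil$.
\item $\chi_f(D[V])\le15n$.
\item If $C$ has $w\ge5$ consecutive blocks of length one, then $\chi(D[V])=O(n+n\log n/w)$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

We now fix some notation. Directed cycles are covered by Theorem~\ref{thm:bondy}, so from here on $C$ is not directed. Traverse $C$ from a source, and let $B_1,\ldots,B_b$ be its blocks, of lengths $l_1,\ldots,l_b$. Then $b$ is even, $l_1+\cdots+l_b=n$, and $B_i$ is traversed \emph{forwards} for odd $i$ and \emph{backwards} for even $i$. An oriented cycle is a subdivision of $C$ if it has $b$ consecutive blocks with these directions and at least these lengths, and no other blocks. We call a digraph \emph{$C$-free} if it contains no subdivision of $C$.

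A \emph{turn} of an oriented path or cycle is a vertex at which two blocks meet. An \emph{edge} of $D$ is an edge of its underlying graph. The \emph{converse} of a digraph is obtained by reversing all its arcs. For $X\subseteq V(D)$ we write $\chi(X)$ for $\chi(D[X])$. Recall that a digraph with maximum in-degree, or maximum out-degree, at most $d$ is $(2d+1)$-colourable.

Section~\ref{sec:lemmas} shows how to find an oriented path with the blocks of $C$ and how to close it. In Section~\ref{sec:any} we label the legs of a spider and prove parts (a) and (b) of Theorem~\ref{thm:spider}. Part (c) is proved in Section~\ref{sec:short}. Section~\ref{sec:main} splits a strongly connected digraph into spiders and deduces the three main theorems.

\section{Some useful lemmas}\label{sec:lemmas}

We build an oriented path one block at a time, as in \cite{BGR}. For each block we set aside a set of small chromatic number, in the spirit of the absorbing sets of \cite{FLC}, where such sets are also assembled along an ordered partition. Outcome (ii) below is what makes the cost proportional to the length of the block. The use of a shortest long cycle goes back to \cite{AHT}.

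\begin{lemma}\label{lem:block}
Let $L\ge1$. Every digraph $D$ has a set $A$ with $\chi(A)\le2L+1$ such that every vertex $v\notin A$ satisfies one of the following.
\begin{enumerate}[label=(\roman*),nosep]
\item $v$ is the terminal vertex of a directed path of length $L$ whose other vertices lie in $A$.
\item $v$ has an out-neighbour that is the terminal vertex of a directed path of length $L$ in $D[A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a directed cycle \emph{long} if it has more than $L$ vertices. Start with $R=V(D)$. While $D[R]$ has a long cycle, choose a shortest one, and delete from $R$ its vertices and all their neighbours.

Let $Z$ be a chosen cycle, and let $(x,y)$ be an arc of $D[V(Z)]$ not on $Z$. This arc and the subpath of $Z$ from $y$ to $x$ form a shorter directed cycle, which therefore is not long. Hence $x$ is one of the $L-1$ vertices following $y$ on $Z$. Thus $D[V(Z)]$ has maximum in-degree at most $L$, and $\chi(V(Z))\le2L+1$. Every vertex of $Z$ ends a directed path of length $L$ in $Z$. So once $V(Z)\subseteq A$, every neighbour of $Z$ outside $A$ satisfies (i) or (ii).

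Now consider the final set $R$. Order the strong components $R_1,\ldots,R_m$ of $D[R]$ so that no arc goes from a later component to an earlier one. By Theorem~\ref{thm:bondy}, $\chi(R_i)\le L$. For $i=1,\ldots,m$, let $A_i$ consist of the vertices of $R_i$ that do not end a directed path of length $L$ with all its other vertices in $A_1\cup\cdots\cup A_{i-1}$. Put $A'=A_1\cup\cdots\cup A_m$. Every vertex of $R\setminus A'$ satisfies (i) with respect to $A'$.

Let $M$ be the set of terminal vertices of directed paths on $L$ vertices in $D[A']$. By the Gallai--Roy theorem, $\chi(A'\setminus M)\le L-1$. Suppose that $u\in M\cap A_i$ is adjacent to $v\in A_j$ with $i<j$. The arc goes from $u$ to $v$, and the path ending at $u$ lies in $A_1\cup\cdots\cup A_i$. This contradicts $v\in A_j$. Hence $\chi(M)\le L$ and $\chi(A')\le2L-1$.

Let $A$ be the union of $A'$ and the chosen cycles. No edge joins two of these pieces, so $\chi(A)\le2L+1$.
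\end{proof}

A \emph{pattern} is a sequence $(a_1,\ldots,a_m)$ of positive integers, together with directions that alternate between forwards and backwards. An oriented path \emph{realizes} the pattern if it has $m$ or $m+1$ blocks and, for each $i\le m$, its $i$th block has the prescribed direction and length at least $a_i$. The empty pattern is realized by a single vertex.

Suppose a pattern is cut into two patterns, and a path is the concatenation of two paths realizing them. Then it realizes the whole pattern, since an extra block at the end of the first path merges with the first block of the second.

\begin{lemma}\label{lem:path}
For every pattern $(a_1,\ldots,a_m)$, every digraph $D$ has a set $A$ with $\chi(A)\le3(a_1+\cdots+a_m)$ such that each $v\notin A$ is the last vertex of a path that realizes the pattern and has all its other vertices in $A$.
\end{lemma}

\begin{proof}
For $m=0$ take $A=\varnothing$. For $m\ge1$, let $A'$ be the set given by induction for $(a_1,\ldots,a_{m-1})$. Passing to the converse if necessary, assume that the last direction is forwards. Apply Lemma~\ref{lem:block} to $D-A'$ with $L=a_m$, obtaining a set $A''$ with $\chi(A'')\le3a_m$.

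Let $v\notin A'\cup A''$. In both outcomes of Lemma~\ref{lem:block}, $v$ ends a path that realizes the one-term pattern $(a_m)$ and has all its other vertices in $A''$. The first vertex of this path is outside $A'$, so we can prefix the path given by induction. Thus $A=A'\cup A''$ is as required.
\end{proof}

\begin{lemma}\label{lem:close}
Let $D$ be $C$-free, and let $U,H\subseteq V(D)$ be disjoint. Suppose that $D[U]$ has a spanning out-tree and that every vertex of $H$ has an in-neighbour in $U$. Then $\chi(H)\le3n$.
\end{lemma}

\begin{proof}
Suppose that $\chi(H)>3n$. By Lemma~\ref{lem:path}, $D[H]$ contains a path $P$ realizing $(l_1,\ldots,l_b)$, with the directions of $C$. Discard its extra block if it has one. Both end arcs of $P$ point away from the ends of $P$.

Choose an in-neighbour in $U$ for each end, and let $s$ be the last common ancestor of these in-neighbours in the out-tree. Extend the first and last blocks of $P$ back to $s$ along the tree. The result is a subdivision of $C$, a contradiction.
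\end{proof}

\section{Spiders and arbitrary cycles}\label{sec:any}

In this section and the next, $D$ is $C$-free and $V$ is the vertex set of a spider $(S;Q_1,\ldots,Q_m)$ in $D$. An edge of $D[V]$ is a \emph{cross edge} if its ends lie on different legs. By (S3), a subset of $V$ that spans no cross edge has chromatic number at most $3n$.

The next proof uses an observation from \cite[Lemma 2.1]{Zheng}. An edge joining the terminal vertices, or the initial vertices, of two disjoint directed paths lengthens one of them, whichever way it is oriented.

\begin{lemma}\label{lem:partners}
There is a set $X\subseteq V$ with at most $n$ vertices on each leg, and each leg can be assigned at most $b(b-1)$ other legs as \emph{partners}, so that every cross edge with both ends outside $X$ joins a leg to one of its partners.
\end{lemma}

\begin{proof}
We define sets of cross edges $F_b\supseteq F_{b-1}\supseteq\cdots\supseteq F_0$, where $F_b$ consists of all cross edges. Suppose that $F_i$ has been defined, with $i\ge1$.

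If $i$ is even, do the following for every leg $Q$. Let $I$ be the longest initial segment of $Q$, possibly empty, such that the edges of $F_i$ with an end in $I$ lead to fewer than $b$ other legs. Make these legs partners of $Q$. Put the $l_i$ vertices of $Q$ following $I$ into $X$, or all the remaining vertices if there are fewer. Mark these vertices and the vertices of $I$. If $i$ is odd, do the same starting from the terminal end of $Q$. In either case, let $F_{i-1}$ consist of the edges of $F_i$ with no end marked in this round.

Each leg contributes at most $l_1+\cdots+l_b=n$ vertices to $X$ and receives at most $b(b-1)$ partners. Every edge of $F_b\setminus F_0$ has an end in $X$ or joins a leg to one of its partners. It remains to show that $F_0=\varnothing$.

The maximality of $I$ gives the following property.
\begin{itemize}
\item[$(*)$] Let $v$ be an end of an edge of $F_{i-1}$, on a leg $Q$. Then there are edges of $F_i$ leading from $Q$ to $b$ distinct other legs, whose ends on $Q$ lie at least $l_i$ steps after $v$ if $i$ is odd, and at least $l_i$ steps before $v$ if $i$ is even.
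\end{itemize}
Suppose that $F_0\ne\varnothing$, and let $v_1$ be an end of one of its edges, on a leg $R_1$. For $i=1,\ldots,b-1$, apply $(*)$ at $v_i$ to choose an edge $u_iv_{i+1}\in F_i$, with $u_i$ on $R_i$ and $v_{i+1}$ on a leg $R_{i+1}\notin\{R_1,\ldots,R_i\}$. A last application of $(*)$ shows that $v_b$ has at least $l_b$ predecessors on $R_b$.

Traverse $R_1$ from its initial vertex to $u_1$, then $R_i$ from $v_i$ to $u_i$ for $1<i<b$, and finally $R_b$ from $v_b$ back to its initial vertex. These segments are traversed alternately forwards and backwards, and the $i$th has length at least $l_i$. Each edge $u_iv_{i+1}$ lengthens one of the two segments it joins. So we obtain a path with exactly $b$ blocks. By (S1), it closes through $S$ to a subdivision of $C$, as in the proof of Lemma~\ref{lem:close}. This is a contradiction.
\end{proof}

From now on let $t=\lceil4\log n\rceil$. When the legs are labelled, each vertex of $V$ carries the label of its leg.

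\begin{lemma}\label{lem:labels}
The legs can be labelled with binary words of length $t$ so that the set $V_\infty$ of vertices of $V$ having no in-neighbour in $V$ with a different label satisfies $\chi(V_\infty)\le4n$.
\end{lemma}

\begin{proof}
Take $X$ and the partners from Lemma~\ref{lem:partners}. Colour the legs with at most $2b(b-1)+1\le2n^2$ colours so that each leg differs from its partners.

For each $x\in X$ having an in-neighbour on another leg, select one such leg. By (S2), it precedes the leg of $x$. So we can greedily give the legs a second colouring, with $n+1$ colours, in which each leg differs from all the legs selected by its vertices.

There are at most $2n^2(n+1)\le n^4\le2^t$ pairs of colours. Encode them by distinct words of length $t$. By the first colouring, $V_\infty\setminus X$ spans no cross edge, so $\chi(V_\infty\setminus X)\le3n$. By the second, $V_\infty\cap X$ spans no cross edge, so $\chi(V_\infty\cap X)\le n$.
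\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:spider}(a) and (b)]
Consider any division of the legs into two sides. The set $S$ together with the legs of one side induces a digraph with a spanning out-tree. By Lemma~\ref{lem:close}, the vertices of the other side that have an in-neighbour on this side induce chromatic number at most $3n$. Hence the set $Y$ of all vertices of $V$ having an in-neighbour on the side opposite to their own satisfies $\chi(Y)\le6n$.

For (a), label the legs as in Lemma~\ref{lem:labels}. Each of the $t$ bits defines a division, and the $t$ resulting sets $Y$ cover $V\setminus V_\infty$. Thus $\chi(V)\le4n+6nt$.

For (b), let $V'$ be the set of vertices of $V$ having an in-neighbour on another leg. Then $V\setminus V'$ spans no cross edge, so $\chi(V\setminus V')\le3n$. Choose the side of each leg independently and uniformly at random. Colour the resulting set $Y$ with $6n$ colours, and choose a colour class uniformly at random. This independent set contains each vertex of $V'$ with probability at least $1/(12n)$. Hence $\chi_f(D[V'])\le12n$, and (b) follows.
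\end{proof}

\section{Spiders and cycles with consecutive short blocks}\label{sec:short}

In this section $C$ has $w\ge5$ consecutive blocks of length one. Put
\[
h=\min\Bigl\{\Bigl\lfloor\frac{w-3}{2}\Bigr\rfloor,\Bigl\lfloor\frac{\log n}{2}\Bigr\rfloor\Bigr\}\ge1,\qquad q=b-2h-2\ge1 .
\]
Renumber the blocks cyclically so that $l_i=1$ for $q<i\le b$. The block $B_1$ may now have either direction. We write $B_{b+1}=B_1$.

The short blocks allow the ends of a path to reach the other legs along arbitrarily oriented paths of length at most $h$. The difficulty is that the resulting cycle must have exactly $b$ blocks, while the number of turns used to close it depends on where these two paths meet. The next lemma deals with this.

\begin{lemma}\label{lem:near}
Let $K\subseteq V$ be a union of legs, and let $H\subseteq K$. Suppose that every vertex of $H$ is joined to $V\setminus K$ by a path of length at most $h$ in the underlying graph, with all internal vertices in $K\setminus H$. Then $\chi(H)=O(n)$, with an absolute implied constant.
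\end{lemma}

\begin{proof}
Consider each vertex of $K$ that is joined to $V\setminus K$ by a path with all internal vertices in $K\setminus H$. Let its \emph{parent} be the next vertex on a shortest such path, and fix an arc between it and its parent. Following parents from $x\in H$ gives an oriented path $P_x$ of length at most $h$. It ends at a vertex $y(x)\in V\setminus K$ and meets $H$ only in $x$.

Split $H$ into two sets according to whether the last arc of $P_x$ enters or leaves $y(x)$. It suffices to bound the chromatic number of each of them. Let $H'$ be one, and assume that it is nonempty.

Form a rooted tree $\mathcal T$ as follows. Start with the union of the paths $P_x$, $x\in H'$, with the parent relation above. Add a node for each leg containing some $y(x)$, and make it the parent of the vertices $y(x)$ on that leg. Finally add a root, as the parent of all these legs. The leaves of $\mathcal T$ are the vertices of $H'$, and its height is at most $h+2$.

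For distinct $u,x\in H'$, define an oriented path $J(u,x)$ from $u$ to $x$ according to their last common ancestor in $\mathcal T$.
\begin{itemize}[nosep]
\item If it is a vertex $z$, follow $P_u$ to $z$, and then follow $P_x$ back to $x$.
\item If it is a leg, follow $P_u$, then the segment of that leg between $y(u)$ and $y(x)$, and then follow $P_x$ back to $x$.
\item If it is the root, follow $P_u$, and then go back along the leg of $y(u)$ and into $S$. Continue along a directed path in $D[S]$, possibly trivial, to an in-neighbour of the initial vertex of the leg of $y(x)$. Go along that leg to $y(x)$, and follow $P_x$ back to $x$.
\end{itemize}
The path $J(u,x)$ has no internal vertex in $H$ and has at most $2h+1$ turns. Its end arcs are the first arcs of $P_u$ and $P_x$. Call the sequence of directions of the arcs of $P_u$ the \emph{signature} of $u$. There are fewer than $2^{h+1}$ signatures.

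\medskip
\textbf{(1)} The number of turns of $J(u,x)$ is determined by $x$, the signature of $u$, and the last common ancestor of $u$ and $x$.

In the first case, the position of $z$ on $P_u$ is determined by the depth of $z$ and the length of $P_u$. In the second case, the last arcs of $P_u$ and $P_x$ both enter the leg or both leave it. So exactly one of $y(u),y(x)$ is a turn, whichever comes first on the leg. In the third case, there is exactly one turn strictly between $y(u)$ and $y(x)$, and the last arcs determine whether these two vertices are turns. This proves (1).

\medskip
Apply Lemma~\ref{lem:path} to $D[H']$ and the pattern $(l_1,\ldots,l_q)$, with the directions of $B_1,\ldots,B_q$. We obtain a set $A$ with $\chi(A)\le3n$. For each $u\in H'\setminus A$, fix a path $M_u$ that realizes this pattern, ends at $u$, and has all its other vertices in $A$. Denote its first vertex by $x(u)$.

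Fix a signature, and let $R$ be the set of vertices of $H'\setminus A$ with that signature. For a node $z$ of $\mathcal T$, let $R_z$ be the set of vertices of $R$ in the subtree rooted at $z$. Put $\Delta=3(2h+2)(2h+3)$.

\medskip
\textbf{(2)} For every node $z$ that is not a leaf, $\chi(R_z)\le\Delta+\max_{z'}\chi(R_{z'})$, where $z'$ ranges over the children of $z$.

Suppose that this fails at $z$. Then $R_z$ meets the subtrees of at least two children of $z$. For $x\in A$, call $u\in R_z$ \emph{admissible for $x$} if $u$ and $x$ do not lie in the subtree of the same child of $z$. Admissible vertices exist, and they all have the same last common ancestor with $x$. This ancestor is $z$ if $x$ lies below $z$, and otherwise it is the last common ancestor of $z$ and $x$. By (1), the paths $J(u,x)$ with $u$ admissible for $x$ all have the same number $\kappa(x)\le2h+1$ of turns.

These paths also have the same last arc. Put $\delta(x)=0$ if this arc is traversed in the direction of $B_1$, and $\delta(x)=1$ otherwise. Let
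\[
j(x)=b-\kappa(x)-\delta(x),\qquad\text{so that}\quad q\le j(x)\le b .
\]
Counting changes of direction back from $B_{b+1}=B_1$ shows that the first arc of each of these paths is traversed in the direction of $B_{j(x)+1}$. This is the first direction in the fixed signature, and we call it $\alpha$.

Partition $R_z$ into at most $2h+3$ classes according to the value of $j(x(u))$. In the class with value $j$, apply Lemma~\ref{lem:path} to the pattern $(l_{q+1},\ldots,l_j)$, with the directions of the corresponding blocks of $C$, and delete the resulting set. All terms of this pattern equal $1$, so the deleted set has chromatic number at most $3(2h+2)$. Let $R'$ be what remains of $R_z$. Then
\[
\chi(R')\ge\chi(R_z)-\Delta>\max_{z'}\chi(R_{z'}).
\]
Hence some arc joins vertices $u,u'\in R'$ in the subtrees of different children of $z$. Name them so that the step from $u$ to $u'$ along this arc has direction $\alpha$.

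Let $j$ be the value of the class of $u$. The last application of Lemma~\ref{lem:path} gives a path ending at $u$ and starting at some vertex $u_0$ of the same class. Prefix it with $M_{u_0}$. We obtain a path $M$ in $D[H']$ that realizes $(l_1,\ldots,l_j)$ and meets $R'$ only in $u$. It starts at $x=x(u_0)$, and $j(x)=j$.

At least one of $u,u'$ is admissible for $x$. If $u$ is, close $M$ with $J(u,x)$. Otherwise, close it with the step from $u$ to $u'$ followed by $J(u',x)$. In either case we get an oriented cycle, and the part added to $M$ begins in direction $\alpha$, the direction of $B_{j+1}$. So the number of turns of this cycle is
\[
j+\kappa(x)+\delta(x)=b .
\]
Starting with the block containing the first arc of $M$, its first $j$ blocks have the directions of $B_1,\ldots,B_j$ and at least their lengths. Since $j\ge q$, the remaining blocks of $C$ have length one. The cycle is therefore a subdivision of $C$. This contradiction proves (2).

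\medskip
For a leaf $z$ we have $\chi(R_z)\le1$, so (2) gives $\chi(R)\le1+(h+2)\Delta$. Summing over the signatures and using $2^h\le\sqrt n$, we get
\[
\chi(H')\le3n+2^{h+1}\bigl(1+(h+2)\Delta\bigr)=3n+O(\sqrt n\log^3n)=O(n).\qedhere
\]
\end{proof}

We can now treat $h$ bits of the labels at the cost of one.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:spider}(c)]
Label the legs as in Lemma~\ref{lem:labels}. The \emph{level} of an edge of $D[V]$ is the first position at which the labels of its ends differ, and is $\infty$ if they are equal. For $v\in V$, let $\lambda(v)$ be the least level of an edge of $D[V]$ at $v$, with $\lambda(v)=\infty$ if there is no such edge. The vertices with $\lambda(v)=\infty$ lie in $V_\infty$, so they can be coloured with $4n$ colours.

Divide $\{1,\ldots,t\}$ into $\lceil t/h\rceil=O(1+\log n/w)$ intervals of at most $h$ integers each. Fix one such interval $I$, and let $W=\{v\in V:\lambda(v)\in I\}$. It suffices to show that $\chi(W)=O(n)$.

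Write $\operatorname{dist}$ for the distance in the underlying graph of $D[W]$, and define
\[
f(v)=\min_{u\in W}\bigl(\lambda(u)+\operatorname{dist}(u,v)\bigr)\qquad(v\in W).
\]
Then $\min I\le f(v)\le\lambda(v)$, and the values of $f$ at adjacent vertices differ by at most one. Partition $W$ into four classes according to the parity of $f(v)$ and the bit in position $f(v)$ of the label of $v$. Let $H$ be the vertex set of a connected component of the underlying graph on one class. We show that $\chi(H)=O(n)$, which completes the proof.

The function $f$ is constant on $H$, say equal to $p$. Every edge inside $H$ has level at least $p$, because $\lambda\ge f$. No such edge has level $p$, by the choice of the classes. Hence all labels in $H$ have the same first $p$ bits. Let $K$ be the union of the legs whose labels begin with these bits.

Let $v\in H$. Choose $u$ attaining the minimum in the definition of $f(v)$, and a shortest path $v=v_0,v_1,\ldots,v_d=u$ in $W$. Then $d=p-\lambda(u)\le h-1$. Moreover $f(v_i)\le p-i$, so $v_i\notin H$ for $i\ge1$. The vertex $u$ is incident with an edge $uy$ of level $\lambda(u)\le p$, and $u,y$ cannot both lie in $K$. Stopping the sequence $v_0,\ldots,v_d,y$ at its first vertex outside $K$ gives a path as in Lemma~\ref{lem:near}. That lemma yields $\chi(H)=O(n)$.
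\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:linear} and \ref{thm:frac}}\label{sec:main}

The last ingredient is a layering of a strongly connected digraph. Breadth-first levels were used for this problem in \cite{Cohen}, but an arc can go back across many of those levels. We grow strongly connected sets instead.

\begin{lemma}\label{lem:layers}
Let $D$ be strongly connected and $C$-free. Then $V(D)$ has a partition into possibly empty sets $V_0,V_1,\ldots$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $|V_0|=1$, and no edge joins $V_i$ and $V_j$ when $|i-j|\ge3$;
\item each $V_i$ with $i\ge1$ is the union of a set of chromatic number at most $3n$ and the vertex set of a spider in $D$ or in its converse.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a nonempty set with $D[S]$ strongly connected. We enlarge it to a set $S^+$ that contains all out-neighbours of $S$. Start with $S'=S$. While some out-neighbour $v$ of $S$ lies outside $S'$, take a shortest directed path from $v$ to $S'$. Let $P$ be this path without its vertex in $S'$, and add $V(P)$ to $S'$. Each step keeps $D[S']$ strongly connected. Let $P_1,\ldots,P_m$ be the paths added, in order, and let $S^+$ be the final set.

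When $P_i$ is added, it can be completed to a directed cycle through $S'$. The vertex set of that cycle induces a $C$-free Hamiltonian digraph, so $\chi(V(P_i))\le3n$ by Theorem~\ref{thm:ham}. Since a shortest path was chosen, only the terminal vertex of $P_i$ has an out-neighbour in $S\cup V(P_1)\cup\cdots\cup V(P_{i-1})$.

Let $Z$ be the set of these terminal vertices. The nonempty paths $P_i-Z$ are then the legs of a spider with the set $S$. The digraph $D[S^+\setminus Z]$ has a spanning out-tree, and it contains an in-neighbour of every vertex of $Z$. By Lemma~\ref{lem:close}, $\chi(Z)\le3n$. Thus $S^+\setminus S$ has the form described in (ii).

The converse of $D$ contains no subdivision of the converse of $C$. So the same construction in the converse gives a strongly connected set $S^-\supseteq S$ that contains all in-neighbours of $S$, with $S^-\setminus S$ as in (ii).

Let $S_0$ be a single vertex, and put $S_{i+1}=S_i^+$ for even $i$ and $S_{i+1}=S_i^-$ for odd $i$. Every neighbour of $S_i$ lies in $S_{i+2}$, so these sets exhaust $V(D)$. Take $V_0=S_0$ and $V_i=S_i\setminus S_{i-1}$ for $i\ge1$.
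\end{proof}

\begin{proof}[\bfseries Proof of Theorems~\ref{thm:main}, \ref{thm:linear} and \ref{thm:frac}]
Let $D$ be strongly connected and $C$-free, and take the partition from Lemma~\ref{lem:layers}. Distinct layers whose indices agree modulo $3$ are nonadjacent. Hence
\[
\chi(D)\le3\max_i\chi(V_i)\qquad\text{and}\qquad\chi_f(D)\le3\max_i\chi_f(D[V_i]).
\]
The converse of $C$ has the same number of vertices and the same runs of blocks of length one as $C$. So Theorem~\ref{thm:spider} applies to the spider in every layer.

By part (a), and since $n\ge3$,
\[
\chi(D)\le3\bigl(7n+6n\lceil4\log n\rceil\bigr)\le39n+72n\log n<100n\log n .
\]
This proves Theorem~\ref{thm:main}. By part (b), $\chi_f(D)\le3(3n+15n)=54n$, which proves Theorem~\ref{thm:frac}.

The bound in Theorem~\ref{thm:linear} follows from part (c) when $w\ge5$, and from Theorem~\ref{thm:main} when $w\le4$. It is at most $3cn$ whenever $w\ge\frac12\log n$, and this includes all antidirected cycles.

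Finally, put $w=\lceil\frac12\log n\rceil$ and orient the $n$-cycle uniformly at random. Choose $\lfloor n/(w+2)\rfloor$ edge-disjoint subpaths with $w+2$ edges each. They are antidirected independently, each with probability $2^{-w-1}\ge1/(4\sqrt n)$. So with probability $1-o(1)$ one of them is antidirected. Its middle $w$ arcs are then consecutive blocks of length one.
\end{proof}

\section{Concluding Remark}

We have not removed the logarithm for every cycle, and our bounds do not decide the exact question in Problem~\ref{prob}. The logarithm enters at a single point: in Theorem~\ref{thm:spider}(a), each of the $t$ bits of the labels is given its own $6n$ colours. Section~\ref{sec:short} shares colours between bits, but it needs blocks of length one, because the paths $J(u,x)$ may turn at every step. Theorems~\ref{thm:linear} and \ref{thm:frac} suggest that this restriction is not essential.

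\begin{problem}
Is there an absolute constant $c$ such that, for every $n$, every strongly connected digraph with chromatic number at least $cn$ contains a subdivision of every oriented cycle on $n$ vertices?
\end{problem}

By Lemma~\ref{lem:layers}, it would be enough to prove a linear bound for spiders.

\end{document}
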